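\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\EE}{\mathfrak E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

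\title{The exact size of the sharp for the Chang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitchell placed the sharp for the Chang model between an extender of length $\kappa^{+(\omega+1)}$ and one of length $\kappa^{+\omega_1}$. We determine its strength exactly. The sharp exists if and only if, once the reals are generically well ordered, there is a countably closed model of $\mathrm{ZFC}^-$ which contains its own $V_{\kappa+\omega}$ and has a predicate for an extender on $\kappa$ as long as the model. This is also equivalent to a failure of weak covering for the Chang model.
\end{abstract}

\tableofcontents

\section{Introduction}

The Chang model $\C=L({}^\omega\Ord)$ is the least inner model of ZF which is closed under countable sequences \cite{Chang}. It need not satisfy the Axiom of Choice \cite{Kunen}. In unpublished work, Woodin obtained a sharp for $\C$ from a Woodin limit of Woodin cardinals. Mitchell \cite{Mitchell} then found that far less is needed for a somewhat weaker notion of sharp. He proved that this sharp exists if some model $L(\R)[\mathcal E]$ has an extender of length $\kappa^{+\omega_1}$. In the other direction, he showed that it requires a mouse over the reals with an extender whose length is the $\kappa^{+(\omega+1)}$ of the mouse and has uncountable cofinality. His first question \cite[Question~5.1]{Mitchell} asks for the exact strength. We answer it by improving both bounds until they meet.

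The first two definitions below are Mitchell's. The third describes the object which turns out to be equivalent to his sharp.

\begin{definition}
Let $I$ be a closed unbounded class. A set $B\subseteq I$ is \emph{suitable} if it is countable and closed, contains the immediate predecessor in $I$ of any member which has one, and is cofinal in any member which is a limit point of $I$ of countable cofinality. Two suitable sets are \emph{equivalent} if they are order isomorphic by a map under which the limit points of $I$ correspond.
\end{definition}

\begin{definition}\label{def:sharp}
Let $T$ be a set-sized family of class functions, called \emph{terms}, from countable subsets of $I$ into $\C$, among them the identity. A \emph{restricted formula} $\varphi(B)$ has the form $\psi(\tau_1(B_1),\dots,\tau_k(B_k))$, where $\psi$ is a formula of set theory, $\tau_i\in T$, and $B_i$ consists of the members of $B$ in specified positions. The pair $(I,T)$ is a \emph{sharp for $\C$} if the following hold.
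\begin{enumerate}
\item Equivalent suitable sets satisfy the same restricted formulas in $\C$.
\item Each member of $\C$ is $\tau(B)$ for some $\tau\in T$ and suitable $B$.
\item If $V'\supseteq V$ is a model of ZFC with the same ordinals and reals, and $B$ is suitable in both models, then $B$ satisfies the same restricted formulas in $\C^V$ and in $\C^{V'}$.
\end{enumerate}
\end{definition}

Clause~3 is stated in \cite{Mitchell} for models of ZF. We require choice in $V'$, because countable choice holds in $\C^V$ and there is otherwise no reason for it to hold in $\C^{V'}$. Our lower bound uses only clauses 1 and~2.

If $\kappa$ is inaccessible in a transitive model $H$, write $Q=V_\kappa^H$. Let $\QQ$ be the structure with universe $Q$ which has a symbol for each relation and function on $Q$ belonging to $H$.

\begin{definition}\label{def:mouse}
A \emph{Chang mouse} is a structure $\M=(H,\in,\triangleleft,E)$ with the following properties.
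\begin{enumerate}
\item $H$ is transitive, ${}^\omega H\subseteq H$, and $\triangleleft$ well orders $H$. The structure $\M$ satisfies $\mathrm{ZFC}^-$, with Separation and Collection for its full language.
\item There is an inaccessible cardinal $\kappa$ of $H$ such that $V^H_{\kappa+\omega}\in H$.
\item For this $\kappa$ there is a transitive $\EE\succ\QQ$ such that $H\subseteq\EE$ and
\[E=\{(a,A)\in H\mid A\subseteq Q\land a\in A^{\EE}\}.\]
\end{enumerate}
\end{definition}

Neither fine structure nor iterability is assumed. For an example, let $j\colon V\to N$ have critical point $\kappa$ with $V_{\kappa+\omega+1}\subseteq N$, so that $\kappa$ is \emph{$(\kappa+\omega+1)$-strong}. Then one may take $H=H(|V_{\kappa+\omega}|^+)$ and $A^\EE=j(A)$.

\begin{theorem}[Main Theorem]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a sharp for $\C$.
\item[(b)] $\Col(\omega_1,\R)$ forces that there is a Chang mouse.
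\item[(c)] Every regular cardinal above $2^{\aleph_0}$ is a limit cardinal in $\C$.
\item[(d)] $(\lambda^+)^{\C}<\lambda^+$ for some singular cardinal $\lambda>2^{\aleph_0}$ which is a limit of limit cardinals.
\end{enumerate}
\end{theorem}

Thus $\C$ and its sharp obey a dichotomy like that of Jensen and Silver for $L$ and $0^\sharp$. The threshold falls inside a single step of the usual hierarchy of strength.

\begin{corollary}\label{cor:between}
In consistency strength, a sharp for $\C$ is strictly above a proper class of cardinals $\kappa$ which are $(\kappa+\omega)$-strong, and strictly below one cardinal $\kappa$ which is $(\kappa+\omega+1)$-strong.
\end{corollary}

\subsection{Comparison with Mitchell's proof}

Mitchell's lower bound uses Gitik's method \cite{GM} of recognizing the threads of generators below $\kappa^{+\omega}$, and so does ours. We add that $\C$ can compute the whole first order theory of the extender, by evaluating formulas modulo finite sets. This is the source of the requirement that $\M$ satisfy $\mathrm{ZFC}^-$ with $E$ as a predicate. We rule out the sharp by covering rather than by rigidity, since a measurable cardinal already gives a nontrivial elementary embedding of $\C$ into itself.

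Mitchell's upper bound uses a generalization of Gitik's short extender forcing \cite{Gitik}. We replace the forcing by a truth definition, but keep two ideas from that proof. The first is Gitik's: countably many indiscernibles are described by types whose finite depths tend to infinity. The second is Mitchell's: a gap is imitated by an iteration of length $\omega_1$, which by an argument of Kunen \cite{Kunen} does not move the relevant ordinals. A Chang mouse need not contain any full copy of its own extender, so our imitations are assembled from nested approximations of finite depth.

\subsection{Some basic facts}\label{sec:basic}

We use a continuous hierarchy for $\C$. The set $\C_{\alpha+1}$ consists of the definable subsets of $\C_\alpha$, together with the members of ${}^\omega\alpha$ if $\alpha$ is a limit ordinal. There is a surjection $\ev\colon{}^\omega\Ord\to\C$ which is definable in $\C$.

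Throughout, $g\colon\omega_1\to\R$ is generic for $\Col(\omega_1,\R)$. The models $V$ and $V[g]$ have the same Chang model, and $\C[g]$ is closed under countable sequences in $V[g]$. In $\C$, a name for an ordinal has a set of possible values whose order type is less than $((2^{\aleph_0})^+)^V$. Hence $\C$ and $\C[g]$ have the same cardinals above that ordinal.

Let $X$ be the transitive closure of the set of functions from $\omega_1$ to $\R$ which agree with $g$ on a tail. Changing an initial segment of $g$ changes neither $V[g]$ nor $X$. It follows that a class of ordinals which is definable in $V[g]$ from $X$ and ordinals is definable in $V$.

Call a Chang mouse \emph{thin} if $H$ is the union of an increasing $\omega_1$-sequence of members of $H$, each of size $\omega_1$ in $H$. A thin Chang mouse remains countably closed in every outer model of ZFC with the same reals.

\begin{proposition}\label{prop:collapse}
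Suppose $(H,\in,E)$ is a transitive model of $\mathrm{ZFC}^-$ satisfying clauses 2 and~3 of Definition~\ref{def:mouse}. Then these clauses hold of the collapse of any sufficiently elementary substructure $Y$.
\end{proposition}
\begin{proof}
The set $Y^*=\{f^\EE(a)\mid f,a\in Y\}$ is elementary in $\EE$ for the symbols in $Y$. If $f^\EE(a)\in H$, then it is definable from $f$, $a$ and $E$. So $Y^*\cap H=Y$, and the collapse of $Y^*$ extends that of $Y$. It witnesses clause~3.
\end{proof}

\subsection{Notation}

If $U$ is an ultrafilter, $\forall^Uv\,\varphi(v)$ means that $\varphi$ holds on a set in $U$. Premice have Mitchell--Steel indexing and are built over a transitive base. We use their basic theory as in \cite{Steel}, and only in Section~\ref{sec:lower}. A \emph{weasel} is an iterable premouse which is a proper class. We write $M|\gamma$ for the level of $M$ of height $\gamma$ without its last extender. If $F$ is an extender, $\nu(F)$ is its natural length and $j_F$ is its embedding.

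\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:ad}
Clauses 1 and~2 of Definition~\ref{def:sharp} imply statement \textup{(d)} of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Let $\lambda>|T|$ be a strong limit cardinal of cofinality $\omega_1$ which is a limit both of $I$ and of limit cardinals. Then $\lambda^\omega=\lambda$. Any $\xi<(\lambda^+)^\C$ is the value of a term at a subset of a suitable set $B$ with $\lambda\in B$. Write $B=B_0\cup B_1$, where $B_1$ is the part of $B$ beyond the first gap of $B$ above $\lambda$. There are only $\lambda$ possibilities for $B_0$, the term, the positions to which it is applied, and the equivalence class of $B_1$. So it suffices to show that these determine $\xi$.

Assume $B_1\ne\emptyset$. For $C$ equivalent to $B_1$ and above $B_0$, let $v(C)$ be the value computed from $B_0\cup C$. There are such sets $C$ above any ordinal, and clause~1 gives $v(C)<(\lambda^+)^\C$. If $\max C<\min C'$, then clause~1, applied to $B_0\cup C\cup C'$, shows that the order relation between $v(C)$ and $v(C')$ is independent of $C$ and $C'$. A decrease would give an infinite descending sequence, and an increase would give a proper class of values. Hence $v$ is constant.
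\end{proof}

The rest of this section takes place in $V[g]$, and proves the following.

\begin{theorem}\label{thm:lower}
If \textup{(d)} holds in $V$, then in $V[g]$ there is a thin Chang mouse such that $(H,E)$ is ordinal definable from $X$.
\end{theorem}

\emph{We assume that there is no such mouse, and refute \textup{(d)}.}

\subsection{Rich premice}

The base $Z$ of our premice will be either $X$ or a level of a premouse over $X$. It will be ordinal definable from $X$, and it is well ordered by means of $g$.

Let $P$ be an iterable premouse with last extender $F$ and $\kappa=\crit(F)$. Let $\nu_P$ be $(\kappa^{+(\omega+1)})^P$, or the height of $P$ if there is no such cardinal. Let $\HH(P)$ be $P|\nu_P$ with the additional predicate
\[\{(a,A)\mid A\subseteq P|\kappa\land a\in j_F(A)\}.\]
Call $P$ \emph{rich} if $(\kappa^{+\omega})^P<\nu_P$, $\cf(\nu_P)>\omega$, and $\HH(P)$ is the union of elementary initial segments which, with their predicates, are members of $\HH(P)$.

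\begin{lemma}\label{lem:rich}
If $P$ is rich, in $V[g]$ or in an inner model of ZFC, then there is a thin Chang mouse with $(H,E)$ definable from $P$ and $X$.
\end{lemma}
\begin{proof}
Work in the model in which $P$ is rich; it contains all the reals. Reflection to the elementary initial segments gives Separation and Collection in $\HH(P)$. Clauses 2 and~3 of Definition~\ref{def:mouse} hold by acceptability and coherence.

For $\xi<\omega_1$ let $Y_\xi$ be the definable closure in $\HH(P)$ of
\[X\cup\{X,Z\}\cup\{Y_\eta\mid\eta<\xi\}.\]
By induction, $Y_\xi$ belongs to $\HH(P)$ and has size $\omega_1$ there. Indeed, since $\cf(\nu_P)>\omega$, some elementary initial segment contains all the earlier sets, and $\HH(P)$ can carry out the recursion using that segment.

The union $Y$ of the $Y_\xi$ is an elementary substructure, and it contains every countable subset of each $Y_\xi$. By Proposition~\ref{prop:collapse} its collapse, with the well order defined from $g$, is a thin Chang mouse. It remains one in $V[g]$.
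\end{proof}

\begin{lemma}\label{lem:poor}
Suppose $\cf(\nu_P)>\omega$ and $P$ is not rich. Then $\nu(F)\le\nu_P$. Moreover, for some $q$, each member of $\HH(P)$ is definable there from $q$ and an ordinal whose cardinality in $P$ is at most $\kappa^{+k}$ for some $k<\omega$.
\end{lemma}
\begin{proof}
If $\nu(F)<\nu_P$, then each member of $\HH(P)$ is $j_F(f)(a)$ with $f\in P|\kappa^+$ and $a\in[\nu(F)]^{<\omega}$. Let $q$ code $g$ and a bijection between $\nu(F)$ and its cardinality.

Otherwise $\nu_P=(\kappa^{+(\omega+1)})^P$. By the initial segment condition, every proper initial segment of $\HH(P)$ is a member of it. The hull of $\kappa^{+\omega}\cup\{g,q\}$ is an initial segment, and since $P$ is not rich it is everything for some $q$. This is impossible if $\nu(F)>\nu_P$, for then $\HH(P)\in P$ and $\nu_P$ is a cardinal of $P$.
\end{proof}

Applying these two lemmas inside a weasel, we obtain from our assumption:
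\begin{equation}\label{eq:short}
\parbox{.82\textwidth}{In a weasel over $Z$ which is ordinal definable from $X$, every extender with critical point $\kappa$ has index less than $\kappa^{+(\omega+2)}$.}
\end{equation}
In particular there is no sharp for a model with a strong cardinal over $Z$. We may therefore use the following facts, relativized to $Z$. For (K1) and (K4) see \cite[\S1.1]{GM} and \cite{Schindler}; for (K2) and (K3) see \cite{JS,MSch}.

\begin{enumerate}
\item[(K1)] In an iterable premouse, no cardinal is strong up to the critical point of another extender. A normal iteration consists of a main branch and side branches of length one. The extenders applied to a given model of the main branch are consecutive, are finite in number, and have the same critical point. Iterability is absolute between inner models of ZFC.
\item[(K2)] The core model $K(Z)$ is a universal weasel, is definable from $Z$, and is unchanged by set forcing.
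\item[(K3)] If $\mu\ge|Z|^{++}$ is a cardinal of $K(Z)$, then $\cf((\mu^+)^{K(Z)})\ge|\mu|$.
\item[(K4)] Every elementary embedding of $K(Z)$ into a transitive class is given by a normal iteration. In particular, if $(K(Z)|\gamma,F)$ is a premouse, $F$ is total on $K(Z)$, and $\Ult(K(Z),F)$ is well founded, then $F$ is on the sequence of $K(Z)$.
\end{enumerate}

\subsection{The core model of $\C$}

Let $U$ be the class of sets which are hereditarily ordinal definable from $g$ in $\C[g]$, and let $W=K(X)^U$. Neither class changes when an initial segment of $g$ is changed, so both are definable from $X$. By Vop\v enka's theorem, every set of ordinals $A\in\C[g]$ is set generic over $U$. Hence $W=K(X)^{U[A]}$. Applying (K3) in $U[A]$ for countable $A$, we see that
\begin{equation}\label{eq:cof}
\text{every successor cardinal of $W$ above $\omega_3$ has uncountable cofinality.}
\end{equation}
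Let $\delta_0$ be the $(\omega+3)$rd cardinal of $W$ after $\omega_3$. By \eqref{eq:short} no extender of $W$ overlaps $\delta_0$, so we may regard $W$ as a weasel over $Z=W|\delta_0$. Let $K=K(Z)$, computed in $V[g]$.

We want to show that $W$ does not move in its comparison with $K$. Since $W$ is not yet known to be universal, this calls for an argument.

\begin{lemma}\label{lem:wf}
Let $F$ be the last extender of an iterable premouse $P$, with critical point $\mu$, and suppose $\cf((\mu^+)^P)>\omega$. Let $M$ be a weasel which includes the universe of $P$ and has the same subsets of $\mu$. Then $\Ult(M,F)$ is well founded.
\end{lemma}
\begin{proof}
Suppose the pairs $(f_i,a_i)$ represent a descending sequence of ordinals. The countably many sets of measure one which witness this lie in $P|\xi$ for some $\xi<(\mu^+)^P$. The restriction of $F$ to the sets in $P|\xi$ belongs to $P$, and so to $M$. By the absoluteness of well foundedness, $M$ contains a descending sequence of pairs whose witnesses lie in $P|\xi$. Collapsing the union of the ranges of its functions gives a descending sequence in $\Ult(P,F)$, which is impossible.
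\end{proof}

\begin{lemma}
The model $W$ does not move in its comparison with $K$.
\end{lemma}
\begin{proof}
Suppose $F$ is the first extender used on the side of $W$, with index $\gamma$ and critical point $\mu$. Let $M$ be the model on the side of $K$ at that stage. Thus $M|\gamma=W|\gamma$, and $F$ is not on the sequence of $M$. Since $K$ is universal, (K1) implies that $F$ is total on $W$. Also $\cf((\mu^+)^W)>\omega$ by \eqref{eq:cof}.

Let $M^*$ be the premouse to which $F$ would be applied if it were the next extender on the side of $K$, and let $j\colon M^*\to M'$ be the resulting ultrapower. Then $M'|\gamma=W|\gamma$, so a comparison with $M'$ proceeds below $\gamma$ just as a comparison with $W$ does. We show that $M'$ is iterable and that $F$ is used on the opposite side of such a comparison. This puts $F$ on the sequence of $M$, a contradiction.

\smallskip\noindent\textsc{Case 1} ($M^*$ is a weasel).
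By (K1), $M$ is $M^*$ or an internal ultrapower of it. So $M'$ is well founded by Lemma~\ref{lem:wf}, and by (K4) the composition $K\to M^*\to M'$ comes from a normal iteration. The initial segment condition lets us read the extenders on the main branch of this iteration from its embedding. They are those leading to $M^*$, followed by $F$.

\smallskip\noindent\textsc{Case 2} ($M^*$ is a set).
There is $n$ with $\rho_{n+1}(M^*)\le\mu<\rho_n(M^*)$, and $M^*$ is sound above $\mu$. Hence $\rho_n(M^*)$ has the same cofinality as $(\mu^+)^{M^*}=(\mu^+)^W$. Let $A$ be the $n$th reduct of $M^*$. Any countable subset of $A$ is then contained in the $\Sigma_1$ hull of $\mu$ and the standard parameter, formed in a proper initial segment of $A$. The collapse $\bar A$ of this hull is coded by a subset of $\mu$ in $M^*$, so $\bar A\in W$.

It follows that any countable elementary substructure of $\Ult(A,F)$ has a $\Sigma_0$ embedding into some $j_F(\bar A)$. Since $\Ult(W,F)$ contains the reals, it contains a copy of the substructure and, by absoluteness, such an embedding of the copy. By elementarity the substructure embeds into $\bar A$, and so into $A$. Just as for a countably complete extender, this implies that $M'$ is well founded and iterable.

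Compare $M^*$ with $M'$. They have the same subsets of $\mu$, and no extender overlaps $\mu$. The usual argument from solidity and the Dodd--Jensen lemma gives a common last model, with branch embeddings $i$ and $k$ such that $i=k\circ j$. Let $G$ be the first extender used in $i$. If $\crit(k)=\mu$, then $i(a)\cap k(\mu)=k(a)$ for $a\subseteq\mu$. This makes $G$ compatible with the first extender used in $k$, which cannot happen in a comparison. So by (K1), $k$ is the identity below $\nu(F)$. Then $G$ is compatible with $F$, and $G=F$ by the initial segment condition.
\end{proof}

Let $M_\alpha$ be the models on the main branch of the iteration of $K$, with embeddings $i_{\alpha\beta}$. Let $F_\alpha$ be the extender applied to $M_\alpha$ on that branch, with critical point $\kappa_\alpha$ and index $\gamma_\alpha$, and put $P_\alpha=(W|\gamma_\alpha,F_\alpha)$. Then $\gamma_\alpha$ is a successor cardinal of $W$, and $\gamma_\alpha<\kappa_{\alpha+1}$. By Lemma~\ref{lem:rich} no $P_\alpha$ is rich, so by \eqref{eq:cof} Lemma~\ref{lem:poor} applies to each of them. Furthermore
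\begin{equation}\label{eq:missing}
F_\alpha\notin\C[g].
\end{equation}
Otherwise Lemma~\ref{lem:wf} and (K4), applied in $U[F_\alpha]$, would put $F_\alpha$ on the sequence of $W$, although $\gamma_\alpha$ is a cardinal there.

\subsection{Recovering an extender}

\begin{lemma}\label{lem:recover}
There are no regular cardinal $\Omega$ and $\alpha_0<\Omega$ such that the main branch between $\alpha_0$ and $\Omega$ is an iteration, without drops, of an initial segment $N$ of $M_{\alpha_0}$ with $|N|<\Omega$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $N_\alpha$ be the iterates of $N$. For $\alpha<\Omega$ they have size less than $\Omega$, so for a closed unbounded set of $\alpha$ the map $N_\alpha\to N_\Omega$ is fully elementary. By (K1), $P_\alpha$ is reached from a level of $N_\alpha$ by finitely many ultrapowers with critical point $\kappa_\alpha$. So $\HH(P_\alpha)$ is interpretable in $N_\alpha$ from a parameter, which we take to include $\kappa_\alpha$. By Fodor's lemma there is a stationary set of $\alpha$ of countable cofinality on which the interpreting formulas are the same and the parameters are carried to one another.

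Take an increasing $\omega$-sequence from the intersection of these two sets whose limit is also in the intersection, and renumber. We obtain structures $\HH_n=(W|\nu_n,E_n)$ for $n\le\omega$, and elementary maps $\pi_n\colon\HH_n\to\HH_\omega$ whose ranges increase to $\HH_\omega$. The map $\pi_n$ has critical point $\kappa_n$, which it sends to $\kappa=\kappa_\omega$, and
\begin{equation}\label{eq:derived}
(a,A)\in E_n\iff a\in\pi_n(A).
\end{equation}
We show that $\HH_\omega\in\C[g]$. By Lemma~\ref{lem:poor} this structure determines $F_\omega$, so this will contradict \eqref{eq:missing}.

Below, cardinal successors are those of $W$, and ``almost all'' means all but finitely many. A sequence $\vec x$ is a \emph{thread} for $x\in\HH_\omega$ if $\pi_n(x_n)=x$ for almost all $n$.

\smallskip\noindent\textsc{Step 1.} \emph{If $k<\omega$ and $\kappa^{+k}<\nu_\omega$, then the relation ``$\vec x$ is a thread for $x$'', for $x\in W|\kappa^{+(k+1)}$, belongs to $\C[g]$.}

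This is Gitik's argument. By coding, it is enough to treat $x\subseteq\kappa^{+k}$ and $x_n\subseteq\kappa_n^{+k}$. For $k=0$ the condition is that $x_n=x\cap\kappa_n$ for almost all $n$. For $k>0$ the condition is this: whenever $\vec\xi$ is a thread for some $\xi<\kappa^{+k}$, the sequence $\langle x_n\cap\xi_n\rangle$ is a thread for $x\cap\xi$. This refers only to threads which are known by induction, and it is clearly necessary. If $\pi_n(x_n)\ne x$ for infinitely many $n$, then by \eqref{eq:cof} a single $\xi<\kappa^{+k}$ exceeds a point of difference for each such $n$. So the condition is also sufficient.

\smallskip\noindent\textsc{Step 2.} \emph{For each formula $\varphi$, the set of pairs $(z,\vec x)$ such that $z\subseteq\omega$ is infinite and $\HH_n\models\varphi(x_n)$ for almost all $n\in z$ belongs to $\C[g]$.}

Only one atomic formula needs attention. We claim that $(a_n,A_n)\in E_n$ for almost all $n\in z$ if and only if there is a sequence $\langle A^\xi\mid\xi<\kappa\rangle\in W$ of subsets of $W|\kappa$ such that, for almost all $n\in z$,
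\[(\exists\xi<\kappa_n)\;\bigl(A^\xi\cap W|\kappa_n=A_n\ \land\ a_n\in A^\xi\bigr).\]
Any such sequence is in the range of $\pi_n$ for large $n$. Then $A^\xi=\pi_n(A^\xi\cap W|\kappa_n)$ for $\xi<\kappa_n$, and \eqref{eq:derived} gives sufficiency. For necessity, use $\cf(\kappa^+)>\omega$ to find a sequence in $W$ which lists all the sets $\pi_n(A_n)$. For large $n$ the least index of $\pi_n(A_n)$ is in the range of $\pi_n$, and so is less than $\kappa_n$.

Conjunction is immediate, and an existential quantifier becomes a quantifier over sequences. Finally, $\neg\varphi$ holds almost everywhere on $z$ just when $\varphi$ holds almost everywhere on no infinite subset of $z$. This completes Step~2.

\smallskip
The countably many relations from the two steps form a sequence in $\C[g]$. Fix a thread $\vec q$ for the parameter $q$ of Lemma~\ref{lem:poor}. If $\vec\xi$ is a thread for a tuple $\xi$ of ordinals below $\min(\nu_\omega,\kappa^{+\omega})$, then
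\[\HH_\omega\models\varphi(\xi,q)\iff\HH_n\models\varphi(\xi_n,q_n)\text{ for almost all }n.\]
So $\C[g]$ contains the theory of $\HH_\omega$ with these parameters. They generate $\HH_\omega$, which is therefore the transitive collapse of a term model in $\C[g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the main branch dropped, then after its last drop a set would be iterated past the proper class $W$. This contradicts Lemma~\ref{lem:recover} for large $\Omega$. So there is no drop.

Let $\delta>\delta_0$ be a cardinal, and put $\Omega=\delta^{+(\omega+3)}$. By \eqref{eq:short}, as long as $\kappa_\alpha\le i_{0\alpha}(\delta)$ the iteration is an iteration of $K|(\delta^{+(\omega+2)})^K$. By Lemma~\ref{lem:recover} this lasts for fewer than $\Omega$ steps, so the final image of $\delta$ is less than $\Omega$. Hence the iteration gives an embedding $i\colon K\to W$, and $i[\lambda]\subseteq\lambda$ whenever $\lambda$ is a limit of limit cardinals.

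Suppose such a $\lambda$ is singular. By (K3), $K$ has $\lambda^+$ subsets of $\lambda$. The map $A\mapsto i(A)\cap\lambda$ is one to one, so $W$ has as many. Since $W$ satisfies GCH above its base, $(\lambda^+)^W=\lambda^+$. Then $(\lambda^+)^{\C}=(\lambda^+)^{\C[g]}=\lambda^+$, and (d) fails.
\end{proof}

\section{The upper bound}

In this section and the next we work in any universe of ZFC, with a fixed Chang mouse $\M=(H,\in,\triangleleft,E)$.

\begin{theorem}\label{thm:upper}
There is a pair $(I,T)$, definable from $(H,E)$, which satisfies clauses 1 and~2 of Definition~\ref{def:sharp}. If $\M$ is thin it also satisfies clause~3. Every regular cardinal above $|H|$ is a limit cardinal in $\C$.
\end{theorem}

\subsection{Iterating the mouse}

We identify $E$ with the family of measures $E_a=\{A\mid(a,A)\in E\}$. The proof also uses approximations to $E$, so from now on the word \emph{extender} has the following meaning.

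\begin{definition}
An \emph{extender} is a family $F=\langle F_a\mid a\in D\rangle$ such that:
\begin{enumerate}
\item $D\subseteq H$ is a transitive admissible set, $\QQ\in D$, and ${}^QD\cap H\subseteq D$;
\item there is a transitive $\FF\succ\QQ$ with $D\subseteq\FF$ and $F_a=\{A\mid a\in A^\FF\}$;
\item either $F=E$, or $F\in H$, in which case we call $F$ \emph{small}.
\end{enumerate}
The members of $D$ are the \emph{seeds} of $F$, and $F_a$ is the \emph{measure} of $a$.
\end{definition}

We take $\FF$ to be generated by $D$. It is then interpretable in $\M$, and has the same subsets of $Q$ as $H$ does. Each $F_a$ belongs to $H$ and is $\kappa$-complete there. Since ${}^\omega H\subseteq H$, the measures are countably complete in $V$, and $D$ is closed under countable sequences.

Let $\Lambda=\langle F_\nu\rangle$ be a well ordered sequence of extenders. We call its indices \emph{places}, and write $+$ for concatenation. Let $\QQ(\Lambda)$ be the elementary extension of $\QQ$ generated by elements $a^\nu$, one for each seed $a$ of $F_\nu$, subject to $(a,b)^\nu=(a^\nu,b^\nu)$ and
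\[\QQ(\Lambda)\models\varphi(a_1^{\nu_1},\dots,a_k^{\nu_k})\iff
\forall^{U_1}v_1\cdots\forall^{U_k}v_k\;\QQ\models\varphi(v_1,\dots,v_k).\]
Here $\nu_1<\dots<\nu_k$, and $U_i$ is the measure of $a_i$ in $F_{\nu_i}$. This is the linear iterated ultrapower of $\QQ$ which uses the image of $F_\nu$ at step $\nu$.

If $N=\QQ(\Lambda)$ and $S$ is a set of places, let $N[S]\prec N$ be the substructure generated by the $a^\nu$ with $\nu\in S$. Its members are \emph{supported} by $S$. It is canonically isomorphic to $\QQ(\Lambda\rest S)$. A sequence is \emph{termwise supported} by $S$ if each of its terms is supported by $S$.

\begin{proposition}\label{prop:product}
The model $N=\QQ(\Lambda)$ is well founded, and we take it to be transitive. If $\Lambda_0$ is an initial segment of $\Lambda$, $x\in y\in N[\Lambda_0]$ and $x\in N[S]$, then $x\in N[S\cap\Lambda_0]$. The set $Q^\nu$ is the universe of $\QQ(\Lambda\rest\nu)$.
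\end{proposition}
\begin{proof}
A descending sequence would involve countably many places, and we may use a single seed at each. It would be witnessed by countably many sets having measure one in finite products. Choose $v_\nu\in Q$ by recursion on these places, so that the sections of all these sets at the points already chosen still have measure one. Countable completeness makes this possible, and the result is a descending sequence in $Q$.

For the second assertion, fix the coordinates in $\Lambda_0$. The function representing $x$ is then almost everywhere bounded in $Q$, and so is almost everywhere constant. In particular, a member of $Q^\nu$ has the form $f(z,a^\nu)$ with $z$ supported before $\nu$. It equals $h(z)$, where $h(x)=f^{\FF_\nu}(x,a)$ whenever this value is in $Q$. The reverse inclusion is clear.
\end{proof}

\subsection{The indiscernibles and the terms}

Let $E^\theta$ be the constant sequence of length $\theta$. The models $\QQ(E^\theta)$ form a continuous chain of end extensions. Put
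\[\kappa_\nu=\Ord\cap\QQ(E^\nu),\qquad I=\{\kappa_\nu\mid\nu\in\Ord\}.\]
We identify a subset of $I$ with its set of indices.

Every countable $B_0\subseteq\beta+1$ is contained in a suitable set with maximum $\beta$. This is proved by induction on $\beta$. If $\beta$ is a successor or has uncountable cofinality, add $\beta$ to a suitable set whose maximum is its predecessor or a bound for $B_0\cap\beta$. If $\beta=\sup_n\beta_n$, use on each interval $(\beta_{n-1},\beta_n]$ the set obtained for $\beta_n$.

An increasing $k$-tuple $\vec\nu$ of places gives an embedding $e_{\vec\nu}$ defined on $\QQ(E^k)$, and every ordinal has the form $e_{\vec\nu}(\xi)$ with $\xi<\kappa_k$. An \emph{ordinal term} is a function $B\mapsto e_{\vec\nu}(\xi)$, where $\xi$ is fixed and $\vec\nu$ lists the members of $B$ in $k$ specified positions. A \emph{sequence term} is an $\omega$-sequence of ordinal terms. Let $T$ consist of the identity and the functions $B\mapsto\ev(x(B))$ for sequence terms $x$. Clause~2 of Definition~\ref{def:sharp} is then immediate.

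\subsection{Outline of the proof}

We express truth in the levels of $\C$ by infinitary formulas. They have finitely many free variables, which range over ${}^\omega\Ord$. They are generated \emph{in $L$} by the three operations
\[\neg\Phi,\qquad\bigvee_{\xi<\theta}\bigl(x_i(m)=\xi\land\Phi_\xi\bigr),\qquad(\exists y\in{}^\omega\theta)\,\Phi\quad(\theta>0).\]
The second gives falsity when $\theta=0$, and then gives the formulas $x_i(m)=\xi$. Together with the third it gives arbitrary disjunctions.

For each first order $\varphi$ and each $\alpha$ there is an infinitary formula $\Phi_{\varphi,\alpha}(x)$ which expresses $\C_\alpha\models\varphi(x)$ for $x\in\C_\alpha$. Indeed, each member of $\C_\alpha$ is named by a ramified term built from finitely many ordinals, formulas and variables for sequences. The usual recursion on ramified formulas translates a quantifier over $\C_\beta$ into a disjunction over such terms, followed by quantifiers over their variables. The map $(\varphi,\alpha)\mapsto\Phi_{\varphi,\alpha}$ is absolute for transitive models of ZFC.

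\begin{lemma}[Main Lemma]\label{lem:main}
Let $B$ and $B'$ be equivalent suitable sets, $x$ a sequence term and $\alpha$ an ordinal term. Then
\[\Phi_{\varphi,\alpha(B)}(x(B))\iff\Phi_{\varphi,\alpha(B')}(x(B')).\]
This remains true if the right side, and the suitability of $B'$, are evaluated in an outer model of ZFC in which $\M$ is still a Chang mouse.
\end{lemma}

The proof occupies Section~\ref{sec:mainlemma}. We arrange the members of $B$ in a well founded forest. The model $\QQ(\Lambda)$ is told finitely many nodes exactly, and is told types of finite depth for the others. Each quantifier uses up one level of depth, and the finitely many nodes whose depth is exhausted are then revealed. This finitely supported information will suffice to compute truth.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A restricted formula is equivalent to a statement $\varphi(x(B))$ about a single sequence term. By reflection, choose $\nu$ of uncountable cofinality, above $B$, such that $\varphi$ is absolute for $\C_{\kappa_\nu}$. Choose $\nu'$ similarly for $B'$. The Main Lemma, applied to $B\cup\{\nu\}$ and $B'\cup\{\nu'\}$, gives clause~1. If $\M$ is thin, the same argument with $\nu'$ chosen in $V'$ gives clause~3.

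If $\lambda>|H|$ is regular, then $\kappa_\lambda=\lambda$ is a cardinal of $\C$. By clause~1 so is every $\kappa_\nu$ with $\cf(\nu)>\omega$, and these are cofinal in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (a) implies (d) by Proposition~\ref{prop:ad}, and (b) implies (d) by Theorem~\ref{thm:upper} in $V[g]$. Clearly (c) implies (d).

Assume (d). Theorem~\ref{thm:lower} gives (b), with a thin mouse such that $(H,E)$ is ordinal definable from $X$. Apply Theorem~\ref{thm:upper} to it in $V[g]$. Since $|H|=\omega_1$ there, (c) follows. By Subsection~\ref{sec:basic}, the class $I$ and the function $(\vec\nu,\xi)\mapsto e_{\vec\nu}(\xi)$ are definable in $V$, and hence so is $T$. Clauses 1 and~2 of Definition~\ref{def:sharp} pass down to $V$. For clause~3, take $g$ generic over $V'$ and compare $V[g]$ with $V'[g]$. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:between}]
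In a Chang mouse, $E\rest V^H_{\kappa+\omega}$ belongs to $H$ and witnesses in $\EE$ that $\kappa$ is $(\kappa+\omega)$-strong. By reflection, $Q$ is a model of ZFC with a proper class of such cardinals.

If $\kappa$ is $(\kappa+\omega+1)$-strong, take a countably closed elementary substructure of size $2^{\aleph_0}$ of the example following Definition~\ref{def:mouse}. Its collapse is a Chang mouse in $V_\kappa$. So $V_\kappa$ is a model of ZFC in which (d), and hence (a), holds.
\end{proof}

\section{The proof of the Main Lemma}\label{sec:mainlemma}

\subsection{Inserting extenders}

The first lemma says that seeds just before a place $\mu$ are generic for measures stored at $\mu$. We write $S\cap\mu$ for the set of places in $S$ which precede $\mu$.

\begin{lemma}\label{lem:exchange}
Let $N=\QQ(\Lambda)$, let $S$ be a finite set of places, and let $\mu\in S$ and $z\in N[S\cap\mu]$. Let $\nu_1<\dots<\nu_k$ lie between $S\cap\mu$ and $\mu$. Let $h_i\in H$ map $Q$ into the seeds at $\nu_i$, and let $U(x)$ be the product of the measures of $h_1(x),\dots,h_k(x)$. If the function $U$ is a seed at $\mu$, then for $w\in N[S]$,
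\[N\models\varphi\bigl(h_1^{\nu_1}(z),\dots,h_k^{\nu_k}(z),w\bigr)\iff N\models\forall^{U^\mu(z)}v\;\varphi(v,w).\]
\end{lemma}
\begin{proof}
Represent $w$ by $f(x,u,y)$ and $z$ by $f'(x)$. Here $x$ and $y$ are the coordinates in $S$ before and after $\mu$, and $u$ is the coordinate of a seed $a$ at $\mu$. Let $\psi(v,x,u)$ be the relation on $Q$ which says that $\varphi(v,f(x,u,y))$ holds for almost all $y$.

The left side says that $\FF_\mu\models\psi(v,x,a)$ for almost all $x$ and $U(f'(x))$-almost all $v$. When the right side is evaluated coordinatewise, the ultrafilter in it is a member of $Q$ which does not depend on $y$. By $\kappa$-completeness its quantifier commutes with the quantifier on $y$. So the right side says that $\FF_\mu\models\forall^{U(f'(x))}v\,\psi(v,x,a)$ for almost all $x$. These statements are the same.
\end{proof}

The first part of the next lemma is a version of Kunen's lemma, in the spirit of the one used in \cite{Mitchell}.

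\begin{lemma}\label{lem:insert}
Let $Z$ be a set of places of $\Lambda$. For $\nu\in Z$ let $P_\nu$ be a sequence of fewer than $\kappa$ extenders which is itself a seed at $\nu$. Form $\Lambda^+$ by inserting each $P_\nu$ immediately before $\nu$, and let $e\colon\QQ(\Lambda)\to\QQ(\Lambda^+)$ be the canonical embedding.
\begin{enumerate}
\item The map $e$ fixes every ordinal supported by $\Lambda\setminus Z$.
\item Let $S\subseteq\Lambda$. An ordinal supported in $\QQ(\Lambda^+)$ by $S\cup\bigcup_{\nu\in S\cap Z}P_\nu$ belongs to $\QQ(\Lambda)$, and is supported there by $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $Z=\{\nu\}$, and write $P=P_\nu$, $F=F_\nu$ and $N=\QQ(\Lambda)$. In $N$, form the iterated ultrapower of the ordinals by $P^\nu$. Its members are pairs $(f,q)$, where $q$ is a finite tuple of seeds of $P^\nu$ and $f$ is an ordinal valued function on tuples from $Q^\nu$.

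Every pair is equivalent to one of the form $(f,q^\nu)$, with $q$ a tuple of seeds of $P$. Indeed, as in Proposition~\ref{prop:product}, a seed of $P(i)^\nu$ has the form $h^\nu(z)$, where $z\in Q^\nu$ and $h\in H$ maps $Q$ into the seeds of $P(i)$. The function $h$ is itself a seed of $P(i)$, and evaluation at $z$ can be absorbed into $f$.

Let $q^*$ be the tuple in $\QQ(\Lambda^+)$ given by $q$ at the inserted places. The map $(f,q^\nu)\mapsto e(f)(q^*)$ preserves order by Lemma~\ref{lem:exchange}, and it is onto the ordinals of $\QQ(\Lambda^+)$. Hence
\[e(f)(q^*)=\rk(f,q^\nu),\]
where $\rk$ is the rank function of the ultrapower, which is definable in $N$ from $P^\nu$. This proves part~2 in this case. It also shows that $e(\xi)>\xi$ is a first order statement in $N$ about $\xi$ and $P^\nu$.

Now let $\xi$ be supported away from $\nu$, and fix such a representation of it. Let $v(J)$ be the value of this representation when the place $\nu$ is replaced by the sequence $J$. If $v(P+F)>v(F)$, then by the last remark $v(P+F+J)>v(F+J)\ge v(J)$ for every $J$. This is absurd when $J$ consists of $\omega$ copies of $P+F$. So the lemma holds for one insertion, and hence for finitely many.

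In general, given a finite set $c$ of places of $\Lambda^+$, factor $e=e_1\circ e_0$, where $e_0$ makes the finitely many insertions for which $c$ meets $P_\nu\cup\{\nu\}$. Suppose $\xi$ is the least ordinal for which part~1 fails, for any choice of the data. As $\xi<e(\xi)$, it has a finite support $c$ in $\QQ(\Lambda^+)$. Then $\xi=e_1(\eta)$, where $\eta$ is supported away from the places at which $e_1$ inserts. We have
\[e_1(\eta)=\xi<e(\xi)=e_1(e_0(\xi))=e_1(\xi).\]
So $\eta<\xi=e_1(\eta)$, and $\eta$ is a smaller counterexample. This proves part~1.

For part~2, take $c$ to be a finite support of the given ordinal within the given set. By part~1 the ordinal equals its preimage under $e_1$, and the finite case applies to $e_0$.
\end{proof}

Part~1 extends to the constructible sets of $\QQ(\Lambda)$, and in particular to infinitary formulas, because these are determined by their positions in $<_L$.

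\subsection{Frames and types}

\begin{definition}
A \emph{true gap} is a sequence $E^\theta$ with $\cf(\theta)>\omega$. A \emph{small gap} is a sequence of extenders $\langle F_\xi\mid\xi<\omega_1\rangle\in H$ such that $\langle F_\eta\mid\eta<\xi\rangle$ is always a seed of $F_\xi$.

A \emph{point site} is a single extender. A \emph{gap site} is a finite, possibly empty, sequence of extenders followed by a gap; these extenders are $E$ if the gap is true, and are small otherwise. The places of a site which are not in its gap are \emph{active}.

To \emph{advance} a gap site is to delete a countable initial segment of the gap, empty if the gap is true, and to make the next place active. Advancing a point site does nothing.
\end{definition}

An \emph{entry} for a site is a tuple of seeds, one for each active place. A \emph{labelled site} of stage $0$ is a site with one entry. A \emph{successor} of a labelled site is obtained by advancing it and appending a new entry. Thus the \emph{label} at stage $r$ is a sequence of $r+1$ entries. Its measure $U$ is the product, over the active places, of the joint measures of the seeds occurring there. We regard $U$ as a measure on arrays of the same shape as the label. Define the \emph{type of depth $n$} of a labelled site $\sigma$ by
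\[\tp_0(\sigma)=(U,\emptyset),\qquad
\tp_{n+1}(\sigma)=\bigl(U,\{\tp_n(\sigma')\mid\sigma'\text{ is a successor of }\sigma\}\bigr).\]
We write a type as $t=(U_t,\Sigma_t)$.

The length of a true gap plays no role in this definition, and we suppress it when coding sites in $H$. For each fixed $n$, the function $\tp_n$ is definable over $\M$. By Separation its values lie in some $V^H_{\kappa+m}$. Hence \emph{every countable sequence of types is a seed of $E$}. This is the main use of the hypothesis on $\M$.

A \emph{forest} is a well founded set $\T$ of nonempty finite sequences of integers, closed under nonempty initial segments, with finitely many \emph{roots} (sequences of length one). We require that each node $s$ either be a leaf or have all the children $s^\frown i$ for $i<\omega$. Put
\[\|s\|=\sum_{0<j<|s|}(s(j)+1),\qquad\T_r=\{s\in\T\mid\|s\|\le r\}.\]
The set $\T_r$ is finite, and $\T_0$ is the set of roots. Let $\partial\T_r$ be the set of nodes outside $\T_r$ whose parent is in $\T_r$.

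\begin{definition}
A \emph{frame} assigns a site to each node of a forest. If $s$ is not a leaf, its site must be a point site $F$; and if this $F$ is small, the assignment of sites to the proper extensions of $s$ must be a seed of $F$. The \emph{sequence} $\Lambda$ of the frame is the concatenation of its sites in the Kleene--Brouwer order.

Suppose $\|s\|\ge r$. A \emph{block} of stage $r$ at $s$ is such an assignment on $s$ and its extensions, together with labels of stage $r$. At each node $s'$ which is not a leaf, the last entry must have the form $(a,\langle t_i\mid i<\omega\rangle)$, where $t_i$ is the type of depth $\|s'^\frown i\|-r$ at $s'^\frown i$. We say that this entry \emph{carries} the $t_i$. The \emph{type} of the block is the type of depth $\|s\|-r$ at $s$. A \emph{successor} of a block is a block of stage $r+1$ which has a successor at each node.
\end{definition}

By countable closure and admissibility, advancing all the sites of a frame gives a frame. For the same reasons, the sequence of types of the children of a node is always a seed at that node.

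\begin{lemma}\label{lem:frame}
A suitable set with maximum $\beta$ is the set of active places of a frame with sequence $E^{\beta+1}$. Equivalent sets can be given the same frame, apart from the lengths of the gaps. In any frame, finitely many given nodes can be made into roots without changing the sequence.
\end{lemma}
\begin{proof}
Construct frames for the intervals of $B$ which have a maximum, by induction on their order type. An isolated maximum gives a new root which is a leaf. If it heads a gap, it is preceded by another leaf for the gap. If the maximum is a limit point of $B$, cut the rest into $\omega$ intervals, and let the roots of their frames, in order, be its children. This depends only on the equivalence class of $B$.

For the last assertion, repeatedly detach the first child of a root, together with its extensions, and make it the preceding root.
\end{proof}

Define \emph{$t'$ refines $t$ at $s$} by recursion on the forest. It means that $t'\in\Sigma_t$ and, if $s$ is not a leaf, that the following holds for $U_{t'}$-almost all labels: the last two entries carry sequences $\vec t$ and $\vec t\,'$, respectively, and each $t'_i$ refines $t_i$ at $s^\frown i$. This definition makes sense for ultrafilters on any set, and it is absolute for admissible sets.

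\begin{lemma}\label{lem:refine}
Let $b$ be a block of stage $r<\|s\|$ at $s$, with type $t$.
\begin{enumerate}
\item The refinements of $t$ at $s$ are exactly the types of the successors of $b$.
\item Advance the sites of $b$ in any way, and choose a seed at each active place. Then $b$ has a successor on these sites whose new entries consist of the chosen seeds and the types which they must carry.
\end{enumerate}
In both parts, if the data depend on $x\in Q$ by a function in $H$, then the successor can be chosen by a function in $H$.
\end{lemma}
\begin{proof}
Use induction on the forest. The members of $\Sigma_t$ are the types of the successors of the labelled site at $s$, which proves part~1 at a leaf. At another node, let the label $c'$ of such a successor have type $t'$. The additional condition on $t'$ holds just when, in $\FF$, the types carried by the last entry of $c'$ refine the types of the blocks at the children. By absoluteness and induction, this holds just when they are the types of successors of those blocks. Part~2 follows by labelling the children before their parent.

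For the last assertion, make $\triangleleft$-least choices. Each single choice or computation of a type has a fixed depth, and so is definable over $\M$. At each node, countable closure assembles the results for the children.
\end{proof}

\begin{lemma}\label{lem:copy}
For every block of stage $0$ all of whose extenders are $E$, there is a block on the same nodes, with the same type, all of whose sites are small.
\end{lemma}
\begin{proof}
Let $n$ be the depth of the type, and let $m$ be sufficiently large. Call $Y\in H$ \emph{adequate} if $V^H_{\kappa+m}\subseteq Y\prec_{\Sigma_m}\M$ and, in $H$, the set $Y$ has size $|V_{\kappa+m}|$ and is closed under $\kappa$-sequences. Any member of $H$ of at most that size is included in an adequate set. It is obtained by closing $\kappa^+$ times under sequences and the Skolem functions given by $\triangleleft$, and this construction is definable over $\M$.

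Let $\pi$ be the collapse of an adequate $Y$. By Proposition~\ref{prop:collapse}, the equation $(E_Y)_{\pi(a)}=E_a$ defines a small extender $E_Y$. For labels $c\in Y$ of point sites,
\begin{equation}\label{eq:types}
\tp_l(E_Y,\pi(c))=\tp_l(E,c)\qquad(l\le n).
\end{equation}
This follows by induction on $l$. All types of depth at most $n$ belong to $Y$, so any such type realized by a successor of $c$ is realized by one in $Y$. In the same way $E_Y$ and $E$ realize the same types of depth $l\le n$ at stage $0$.

We now prove the lemma by induction on the forest. For a leaf with a point site, use \eqref{eq:types}.

Suppose the leaf has a gap site. Replace each active place by means of \eqref{eq:types}. By recursion in $\M$ let $F_\xi=E_{Y_\xi}$ for $\xi<\omega_1$, where $Y_\xi$ is adequate and includes the transitive closure of $\{\langle F_\eta\mid\eta<\xi\rangle\}$. This gives a small gap. Call the seeds of a label which belong to one place a \emph{column}. By induction on $l\le n$, labels of the same shape on the true and the small site have the same type of depth $l$ whenever their corresponding columns do. Indeed their measures are products of the measures of the columns, and successors can be matched column by column, including the new column. So the two sites have the same type of depth $n$.

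Finally suppose that the node is not a leaf, and let $c$ be its label. By induction there is a sequence $\vec b\in H$ of small blocks having the types carried by $c$. Take an adequate $Y$ containing $c$ and $\vec b$. Then the collapse of $Y$ satisfies that $\pi(\vec b)$ is a sequence of small blocks having the types carried by $\pi(c)$. This statement is true. Apart from the closure condition on seeds, it is $\Sigma_1$ in parameters fixed by $\pi$; and the closure condition passes upward because the collapse of $Y$ is closed under $Q$-sequences in $H$. So $E_Y$, $\pi(c)$ and $\pi(\vec b)$ form a block, which has the required type by \eqref{eq:types}.
\end{proof}

\subsection{The truth definition}

Fix a forest $\T$. We first define, inside $\QQ$, the information which will be available about a labelled frame.

A \emph{state} is a triple $p=(r,u,t)$, where $r<\omega$, $u$ is a function on $\T_r$, and $t$ is a function on $\partial\T_r$. Let $s_1,\dots,s_l$ be the nodes with $\|s_j\|=r+1$; they belong to $\partial\T_r$. For a formula $\varphi$, let $\Diamond\varphi(p,w)$ say that there is a function $t'$ on $\partial\T_r$ such that each $t'_s$ refines $t_s$ at $s$, and
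\[\forall^{U_{t'_{s_1}}}v_1\cdots\forall^{U_{t'_{s_l}}}v_l\;\varphi\bigl((r+1,u',t''),w\bigr).\]
Here $u'$ extends $u$ by $u'_{s_j}=v_j$. On the children of $s_j$, the function $t''$ lists the types carried by the last entry of $v_j$. Elsewhere it agrees with $t'$. Statements about malformed data are taken to be false.

A \emph{name} $\dot x$ consists of an integer $r_0$, its \emph{stage}, and a sequence of pairs $(k_m,f_m)$, where $k_m<\omega$ and $f_m$ is an ordinal valued function. If $u$ is defined on $\T_{k_m}$, the $m$th value of $\dot x$ under $u$ is
\[f_m\bigl(\langle u_s\rest(r_0+1)\mid s\in\T_{k_m}\rangle\bigr),\]
or $0$ if this is undefined.

\begin{definition}
Let $p=(r,u,t)$ be a state, $\Phi$ an infinitary formula, and $\dot{\mathbf x}$ a tuple of names for its free variables. We define $\Sat(p,\Phi,\dot{\mathbf x})$ as follows.
\begin{enumerate}
\item If $\Phi=\neg\Psi$, it holds just when $\Sat(p,\Psi,\dot{\mathbf x})$ fails.
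\item Let $\Phi=\bigvee_{\xi<\theta}(x_i(m)=\xi\land\Phi_\xi)$, and let $(k,f)$ be the $m$th pair of $\dot x_i$. If $k\le r$, it holds just when the $m$th value $\xi$ of $\dot x_i$ is less than $\theta$ and $\Sat(p,\Phi_\xi,\dot{\mathbf x})$. If $k>r$, it holds just when $\Diamond\Sat(p,\Phi,\dot{\mathbf x})$.
\item If $\Phi=(\exists y\in{}^\omega\theta)\Psi$, it holds just when $\Diamond\chi(p)$. Here $\chi(p')$ says that $\Sat(p',\Psi,\dot{\mathbf x}^\frown\dot y)$ for some name $\dot y$ of stage $r+1$ whose functions take values in $\theta$.
\end{enumerate}
\end{definition}

This is a recursion on the rank of $\Phi$, and in clause~2 on $k-r$. It can be carried out in $H$, where $Q$ is a set. So $\Sat$ is one of the predicates of $\QQ$, and it obeys these clauses in every $\QQ(\Lambda)$.

We now connect states with actual sequences of ordinals.

\begin{definition}
A \emph{position} of stage $r$ consists of a frame on $\T$ together with the following data. Here $\Lambda$ is the sequence of the frame, $N=\QQ(\Lambda)$, and $S$ is the finite set of active places of the nodes in $\T_r$.
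\begin{enumerate}
\item For each $s\in\T_r$, a sequence $u_s\in N[S]$.
\item For each $s\in\T_r$ which is not a leaf, with place $\mu$, a parameter $z\in N[S\cap\mu]$ and a function $b\in H$ on $Q$. Each $b(x)$ is a sequence of blocks of stage $r$ on the sites of the frame, one at each child of $s$ outside $\T_r$.
\end{enumerate}
If $s'$ is a node in these blocks, then each seed in its label is a function $h(x)$ of $x$. Let $u_{s'}$ be the array of the elements $h^\nu(z)$, where $\nu$ is the place of the seed. If $s'\in\partial\T_r$ is a child of $s$, let $t_{s'}=h^\mu(z)$, where now $h(x)$ is the type of the block at $s'$ in $b(x)$. The \emph{state} of the position is $(r,u\rest\T_r,t)$, and it belongs to $N[S]$.
\end{definition}

The parameter $z$ is needed because the refinements chosen by $N$ at $\mu$ may depend on earlier places.

A \emph{successor} of a position is formed as follows. Advance all the sites, obtaining $\Lambda'$, $N'$, and the set $S'$ of active places of $\T_{r+1}$. We identify $N'[S]$ with $N[S]$ by the canonical embedding. Replace each pair $(z,b)$ by a pair $(z',b')$, where $z'\in N[S\cap\mu]$ and, for some $f\in H$, we have $z=f(z')$ and each $b'(x)$ consists of successors of the blocks in $b(f(x))$. Keep $u\rest\T_r$, and compute the rest of $u$ from the pairs $(z',b')$. The restrictions of these pairs are the data of a position of stage $r+1$.

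In a position $u$ is defined on all of $\T$. So each name in $N[S]$ of stage at most $r$ has a \emph{value} in ${}^\omega\Ord$. The arguments from which this value is computed are the same in a successor, up to the canonical embedding, and they are supported by the old active places. By Lemma~\ref{lem:insert}(1), \emph{passing to a successor changes neither the value of such a name nor any infinitary formula in $L^N\cap N[S]$}.

\begin{lemma}\label{lem:step}
Let a position have state $p$, and let $w\in N[S]$. Then $N\models\Diamond\varphi(p,w)$ if and only if there is a successor whose state $p'$ satisfies $N'\models\varphi(p',w)$.
\end{lemma}
\begin{proof}
Given a successor, compute $t'$ on $\partial\T_r$ from the pairs $(z',b')$ as $t$ was computed from the pairs $(z,b)$. Then $t'\in N[S]$, and $t'$ refines $t$ by Lemma~\ref{lem:refine}. No place of a node in $\T_{r+1}$ lies between $s_j$ and its parent. So Lemma~\ref{lem:exchange} applies to $s_1,\dots,s_l$ in turn. It shows that $t'$ witnesses $\Diamond\varphi(p,w)$ if and only if $N'\models\varphi(p',w)$.

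Since $N[S]\prec N$, it remains to show that every refinement $t'\in N[S]$ of $t$ arises in this way. Consider a node of $\T_r$ with place $\mu$ and data $(z,b)$. The restriction of $t'$ to its children has rank less than $\kappa^\mu+\omega\cdot2$. By Proposition~\ref{prop:product} this restriction has the form $f_0(z',a^\mu)$ with $z'\in N[S\cap\mu]$, and we may assume $z=f(z')$. There is a set $A\subseteq Q$ in $H$, with $z'\in A^N$, such that for $x\in A$ the sequence $f_0^{\FF_\mu}(x,a)$ refines the types of $b(f(x))$. Lemma~\ref{lem:refine} gives successors $b'(x)$ with these types.

The way in which $b'(x)$ advances the sites is described by a member of ${}^\omega\omega_1\in Q$. By shrinking $A$ we may assume that it does not depend on $x$. Now compose $f$ and $b'$ with a retraction of $Q$ onto $A$. Doing this at each such node, and advancing the gap sites in $\T_r$ arbitrarily, gives the required successor.
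\end{proof}

\begin{lemma}\label{lem:name}
Advance the frame of a position in any way. Suppose that $\theta\in N[S]$, and that $y\in{}^\omega\theta$ is termwise supported by the active places of the new frame. Then there is a successor on that frame in which $y$ is the value of a name in $N'[S']$ of stage $r+1$, whose functions take values in $\theta$.
\end{lemma}
\begin{proof}
By countable closure there are a single seed $a_\nu$ at each active place, and a sequence $\langle f_m\rangle\in H$, such that $y(m)$ is $f_m$ applied to finitely many of the elements $a_\nu^\nu$. Use Lemma~\ref{lem:refine}(2) to put the $a_\nu$ into the new entries at the nodes outside $\T_r$. The remaining elements $a_\nu^\nu$ are finitely many parameters in $N'[S']$. So $y(m)$ is a function of these parameters and of $u\rest\T_{k_m}$, for some $k_m$.

Every $u_s$ has rank less than $\lambda=\operatorname{rank}(p')+\omega$, which is in $N'[S']$. Restrict the functions to $V_\lambda^{N'}$, and replace values outside $\theta$ by $0$. This gives the name.
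\end{proof}

The same construction, applied to an unlabelled frame, gives a position of stage $0$ with constant functions $b$. In it, any finitely many sequences which are termwise supported by active places have names. For a root $s$, we let $u_s$ be its label with each seed $a$ at a place $\nu$ replaced by $a^\nu$. We call such a position \emph{initial}. Its state and these names are obtained by applying functions of $\QQ$ to $u\rest\T_0$. The same can be arranged for finitely many given members of $N[S]$, by including their seeds in the entries at the roots. Consequently:
\begin{equation}\label{eq:roots}
\parbox{.82\textwidth}{In an initial position, the truth value of $\Sat$ at these objects depends only on those functions and on the measures of the labels at the roots.}
\end{equation}

\subsection{Correctness of the truth definition}

\begin{lemma}\label{lem:truth}
Let a position of stage $r$ have state $p$. Let $\Phi\in L^N\cap N[S]$ be an infinitary formula, and let $\dot{\mathbf x}\in N[S]$ be a tuple of names of stage at most $r$, with values $\mathbf x$. Then
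\[\Phi(\mathbf x)\iff N\models\Sat(p,\Phi,\dot{\mathbf x}).\]
\end{lemma}
\begin{proof}
We use induction on $\Phi$, for all forests and positions at once. Negation is trivial. For a disjunction use a subsidiary induction on $k-r$. If $k\le r$, then the relevant value $\xi$ and the formula $\Phi_\xi$ are in $N[S]$, and the main induction hypothesis applies. Otherwise use Lemma~\ref{lem:step}, since successors exist and have the same $\Phi$ and $\mathbf x$.

Let $\Phi=(\exists y\in{}^\omega\theta)\Psi$. If $\Sat$ holds, then Lemma~\ref{lem:step} gives a successor and a name $\dot y$ with $\Sat(p',\Psi,\dot{\mathbf x}^\frown\dot y)$. We may take $\dot y\in N'[S']$, and by induction its value is a witness.

Conversely, suppose $\Psi(\mathbf x,y)$ holds with $y\in{}^\omega\theta$. It is enough to advance the frame so that \emph{some} witness is termwise supported by the active places. For then Lemma~\ref{lem:name}, the induction hypothesis and Lemma~\ref{lem:step} give $\Sat(p,\Phi,\dot{\mathbf x})$. We do this in three steps.

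\smallskip\noindent\textsc{Step 1} (the small gaps).
The sequence $y$ is termwise supported by a countable set of places, which is bounded in each gap. Advance each small gap beyond this set, and let $\Lambda_1$ be the resulting sequence. Call the places which are now active \emph{old}. By Lemma~\ref{lem:insert}, the objects $\mathbf x$, $\Psi$ and $\theta$ are represented in $\QQ(\Lambda_1)$ as before, using old places. By the same lemma, $y$ is termwise supported there by the old places and the true gaps.

\smallskip\noindent\textsc{Step 2} (a frame for $y$).
Write each true gap as $G=J+G'$, where $J$ carries a frame whose active places include the part of the support of $y$ in $G$. This is possible by Lemma~\ref{lem:frame}. Replace the leaf at which $G$ occurs by finitely many consecutive siblings: a leaf for each of its old places, the roots of the frame on $J$, and a leaf for $G'$. The result is a frame, because the parent of a true gap, if there is one, carries $E$. Make the finitely many old nodes which support $\Psi$ and $\theta$ into roots.

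Take an initial position on this frame, with state $p_1$ and with names $\dot{\mathbf x}_1$ and $\dot y_1$ for $\mathbf x$ and $y$. We arrange that $\mathbf x$, $\Psi$ and $\theta$ are computed from the seeds at the old places alone, and that the functions of $\dot y_1$ take values in $\theta$. By the induction hypothesis,
\[\QQ(\Lambda_1)\models\Sat(p_1,\Psi,\dot{\mathbf x}_1{}^\frown\dot y_1).\]

\smallskip\noindent\textsc{Step 3} (imitating the new blocks).
By Lemma~\ref{lem:copy}, replace each of the finitely many blocks which make up $J$ by a small block of the same type. Let $P_G\in H$ be the concatenation of their sites; its length is less than $\omega_2^H$. Also replace $G'$ by $G$. Do this for every true gap.

The types carried by the old labels are still correct, so we can keep those labels. The measures at the roots are unchanged. Thus we have another initial position, whose sequence $\Lambda_2$ is obtained from $\Lambda_1$ by inserting $P_G$ before the first place of each true gap $G$.

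Apply the functions which gave $p_1$, $\Psi$, $\theta$ and the names to the roots of this new position. By \eqref{eq:roots}, $\Sat$ still holds. By Lemma~\ref{lem:insert}(1), the objects corresponding to $\Psi$, $\theta$ and $\mathbf x$ are again $\Psi$, $\theta$ and $\mathbf x$. The induction hypothesis therefore shows that the value $y_2\in{}^\omega\theta$ of the remaining name satisfies $\Psi(\mathbf x,y_2)$.

In $\QQ(\Lambda_2)$, the sequence $y_2$ is termwise supported by the old places and the sequences $P_G$. By Lemma~\ref{lem:insert}(2), it is termwise supported in $\QQ(\Lambda_1)$ by the old places and the first places of the true gaps. These are exactly the active places once the true gaps of the original frame are advanced as well.
\end{proof}

\begin{proof}[Proof of the Main Lemma~\ref{lem:main}]
By Lemma~\ref{lem:frame}, give $B$ and $B'$ the same frame, apart from the lengths of the gaps, with the places used by the term $\alpha$ at roots. Label both frames with the same seeds, so as to obtain initial positions with names for $x(B)$ and $x(B')$. The labels are identical, because types do not depend on the lengths of true gaps.

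The two states, the two names, and the formulas $\Phi_{\varphi,\alpha(B)}$ and $\Phi_{\varphi,\alpha(B')}$ are given by the same functions of the roots. By \eqref{eq:roots}, $\Sat$ has the same truth value in both positions, and Lemma~\ref{lem:truth} gives the conclusion.

The forest, the labels, their measures and the predicate $\Sat$ are all computed from $\M$. So the conclusion also holds when Lemma~\ref{lem:truth} is applied to the second position in an outer model.
\end{proof}

\section{Questions and problems}

When there is no sharp, Section~\ref{sec:lower} exhibits the core model of $\C[g]$, above a cutpoint, as an iterate of the true core model over that cutpoint. We have not identified it when the sharp exists. The following is the form which Mitchell's conjecture on the optimal mouse now takes.

\begin{question}
Suppose the sharp exists. Is the core model of $\C[g]$ the lower part of an iterate of a fine structural Chang mouse of least height?
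\end{question}

Our proof of covering at $\lambda$ needs $\lambda$ to be closed under $\delta\mapsto\delta^{+(\omega+3)}$, because the comparison may move a cardinal nearly that far.

\begin{question}
What is the strength of the statement that $2^{\aleph_0}<\aleph_\omega$ and $\C$ computes the successor of $\aleph_\omega$ incorrectly?
\end{question}

\end{document}
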